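\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ab}{\mathrm{ab}}
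\newcommand{\ket}[1]{|#1\rangle}

\title{Fast character transforms for finite groups of Lie type:\\ the bounded rank case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the character table of a finite group of Lie type of bounded rank, normalized to be unitary, is implemented to precision $\varepsilon$ by a quantum circuit of size polynomial in $\log q$ and $\log(1/\varepsilon)$. It can also be applied to a vector with $O(k\log k)$ arithmetic operations, where $k$ is the number of conjugacy classes. There is no restriction on the type, the centre or the characteristic, and the error is measured in operator norm. Outside the Suzuki and Ree families, we deduce an efficient quantum Fourier transform for class functions given as superpositions of group elements. The proof writes the character table as a linear combination of boundedly many truncated abelian Fourier matrices. We bound the coefficients by a trace norm argument that uses only the orthogonality relations, so no explicit character values are needed.
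\end{abstract}

\tableofcontents

\section{Introduction}

The Fourier transform of a finite group $G$ decomposes its regular representation into irreducibles. A long-standing problem is to decide for which groups it has a quantum circuit of size polynomial in $\log|G|$. Such circuits exist for abelian groups \cite{Kit} and symmetric groups \cite{Bea}. Moore, Rockmore and Russell \cite{MRR} treated further families using chains of subgroups. For groups of Lie type over $\Fq$, their method has a cost that grows like a power of $q$, even when the rank is fixed. In the arithmetic model, fast transforms were studied for $\SL_2$ in \cite{LR}, and Umans \cite{Um} obtained the bound $|G|^{\omega/2+o(1)}$ for all groups, where $\omega$ is the exponent of matrix multiplication.

On class functions, the Fourier transform is given by the character table. We normalize it as the unitary operator
\begin{equation}\label{def U}
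U_G:\ \ket{\chi}\longmapsto\sum_C\frac{\chi(g_C)}{|C_G(g_C)|^{1/2}}\,\ket{C},\qquad \chi\in\Irr(G),
\end{equation}
where $C$ runs over the conjugacy classes and $g_C\in C$. We call $U_G$ the \emph{character transform}. For symmetric groups it is studied by Bravyi, Gosset, Havl\'i\v{c}ek and Schatzki \cite{BGHS}.

In this paper we give efficient character transforms for all groups of Lie type of bounded rank. In small ranks one can work from a printed character table. For general groups, such as $E_7(q)$ and $E_8(q)$, we know of no earlier circuit of size $q^{o(1)}$.

Let $\bG$ be a connected reductive group over $\overline{\mathbb{F}}_p$, and let $F$ be an endomorphism of $\bG$ some power of which is a Frobenius map. Put $G=\bG^F$. Let $q>1$ be the common absolute value of the eigenvalues of $F$ on the character lattice of an $F$-stable maximal torus. By the rank of $\bG$ we mean the dimension of such a torus.

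\begin{thm}\label{main}
There is an absolute constant $c$ such that the following holds whenever $\bG$ has rank at most $r$ and $0<\varepsilon<1/2$.
\begin{enumerate}[(i)]
\item If $G$ has $k$ conjugacy classes, then $U_G$ and $U_G^{-1}$ can be applied exactly to a vector using $O_r(k\log 2k)$ additions and multiplications by complex constants.
\item With classes and characters labelled by Jordan decomposition as in Section \ref{sec labels}, there is a quantum circuit with $O_r((\log(q/\varepsilon))^c)$ gates that implements $U_G$ within $\varepsilon$ in operator norm.
\item Suppose that $\bG$ is a closed subgroup of $\GL_n$ defined over $\Fq$, and that $F$ raises matrix entries to the $q$-th power. Let $d$ bound $n$ and the number and degrees of the defining equations. Then the isometry
\[
\ket{\chi}\longmapsto|G|^{-1/2}\sum_{g\in G}\chi(g)\ket{g}
\]
is implemented within $\varepsilon$ by a circuit with $O_d((\log(q/\varepsilon))^c)$ gates, the elements of $G$ being written as matrices.
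\end{enumerate}
\end{thm}

Run backwards, the circuit in (iii) is the quantum Fourier transform on class functions. When $F$ is a Frobenius map, an embedding as in (iii) exists with $d$ bounded in terms of $r$.

This falls short of the general problem above: we do not construct the Fourier transform on the whole regular representation, and our constants grow with the order of the Weyl group. Also, the theorem is about circuit size. Our circuits have hard-wired data depending on $G$, including $O_r(1)$ complex coefficients that we bound but do not compute.

As an example, take $G=\GL_2(\Fq)$. The cuspidal character attached to a character $\lambda$ of $\mathbb{F}_{q^2}^\times$ has value $-\lambda(z)-\lambda(z^q)$ at an elliptic element $z$. The corresponding block of $U_G$ is a combination of two Fourier matrices of $\mathbb{F}_{q^2}^\times$, each with coefficient $-1$, from which some rows and columns are deleted. At a central element $z$ the value is $(q-1)\lambda(z)$. This gives another piece of the same Fourier matrix, with coefficient $(1-1/q)^{1/2}$.

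The proof has three steps. We first divide the classes and the characters into boundedly many families, each parametrized by a finite torus. We then use the character formula for Lusztig induction to expand each block of $U_G$ in boundedly many abelian Fourier matrices. These two steps follow the pattern of generic character tables, as in \cite{CHEVIE}, and they already give (i).

The third step is needed because a quantum circuit can only form a linear combination at a cost proportional to the size of its coefficients. Our coefficients involve two-variable Green functions and values of quasi-isolated characters. We avoid evaluating them by showing that the Fourier matrices in a block cannot cancel one another in operator norm, even after the singular rows and columns are deleted (Lemma \ref{no cancellation}). Since $U_G$ is unitary, the coefficients must then be bounded.

This also shows how we avoid the difficulty met by subgroup chains. Those methods pay for the indices in the chain, and in a simple group of Lie type every proper subgroup has index at least a fixed positive power of $q$. Here the only large transforms are taken over finite tori.

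\subsection{Notations}

Bold letters denote algebraic groups, and the corresponding plain letters denote their groups of $F$-fixed points. We write $W$ for the Weyl group of $\bG$, and ${}^x\bM=x\bM x^{-1}$. The dual of a finite abelian group $A$ is $\widehat A$. We fix a decomposition of each such group into cyclic factors and write its elements in the resulting coordinates.

A quantity is \emph{bounded} if it is bounded in terms of $r$ alone, or in terms of $d$ alone when we discuss Theorem \ref{main}(iii). The same applies to implied constants. A circuit is \emph{small} if it has $O((\log(q/\varepsilon))^c)$ gates for an absolute $c$. Quantum circuits use arbitrary two-qubit gates. When a circuit implements an isometry, its ancillas start and end in the zero state, up to the stated error.

The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. If $q$ is bounded, then so is $|G|$, and Theorem \ref{main} is trivial. We therefore assume throughout that $q$ exceeds a suitable bounded constant.

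\section{Review of known results}

\subsection{Tori and centralizers}

There are finitely many root data of rank at most $r$, up to isomorphism, so $|W|$ is bounded. We use the following standard facts, for which see \cite[Chapter 3]{Car} and \cite[Chapters 1 and 2]{GM}.

\begin{enumerate}[(T1)]
\item There are at most $|W|$ classes of $F$-stable maximal tori under $G$. Every semisimple element of $G$ lies in such a torus.
\item If $\bS$ is an $F$-stable torus of dimension $e$, then $(q-1)^e\leq|S|\leq(q+1)^e$, and $S$ is generated by $e$ elements.
\item If $s$ lies in a maximal torus $\bT$, then $C_\bG(s)$ is generated by $\bT$, the root subgroups for the roots $\alpha$ with $\alpha(s)=1$, and representatives of the $w\in W$ fixing $s$. Its identity component is reductive and contains all its unipotent elements.
\item If conjugation by an element of $\bG$ maps a subset of $\bT$ into $\bT$, then it agrees on that subset with an element of $W$.
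\end{enumerate}

The subgroup of $\bT$ cut out by a sublattice $\Lambda$ of the character lattice $X$ has at most $|(X/\Lambda)_{\mathrm{tors}}|$ components. All sublattices that occur below come from a finite list determined by the root datum. The corresponding subgroups thus have boundedly many components.

\subsection{Lusztig induction}

The results here are due to Deligne and Lusztig \cite{DL,Lus}, with the general character formula due to Digne and Michel. An account covering all our endomorphisms $F$ is in \cite[Sections 2.2, 2.5, 2.6 and 3.3]{GM}.

Let $\bG^*$ be the dual group. Then $\Irr(G)$ is the disjoint union of the Lusztig series $\cE(G,t)$, indexed by the semisimple classes of $G^*$. A series consists of the constituents of at most $|W|$ virtual characters $R_T^G(\lambda)$, each of squared norm at most $|W|$. Hence $|\cE(G,t)|\leq|W|^2$.

Let $\bM$ be an $F$-stable Levi subgroup of a parabolic subgroup $\bP$, which we fix and which need not be $F$-stable. We write $R_M^G$ and ${}^*\!R_M^G$ for Lusztig induction and restriction. Let $\bM^*\subset\bG^*$ be a dual Levi subgroup, and let
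\[
\ab:\bM\longrightarrow\bA=\bM/[\bM,\bM]
\]
be the quotient map.

\begin{enumerate}[(L1)]
\item Let $su$ be a Jordan decomposition in $G$, and put $\bH=C_\bG(s)$. For every class function $f$ on $M$,
\[
(R_M^Gf)(su)=\sum_{\substack{x\in G\\ s\in{}^x\bM}}\ \sum_v\gamma(x,u,v)\,f(x^{-1}svx),
\]
where $v$ runs over the unipotent elements of $H\cap{}^xM$. The number $\gamma(x,u,v)$ is a two-variable Green function of $\bH^\circ$ times a ratio of group orders. It is independent of $f$, and depends on $s$ only through $\bH^\circ$.

\item If $\bL$ is an $F$-stable Levi subgroup of $\bM$, and $su\in L$ satisfies $C_\bM(s)^\circ\subset\bL$, then $f(su)=({}^*\!R_L^Mf)(su)$.

\item Duality identifies $(Z(\bM^*)^\circ)^F$ with $\widehat A$. We view $\theta\in\widehat A$ also as a linear character of $M$. Its restriction to a maximal torus is the character dual to the central element $\theta$, and
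\[
\cE(M,t\theta)=\theta\cdot\cE(M,t).
\]

\item Lusztig induction preserves series. In particular, let $\psi\in\cE(M,t)$, and let $\psi'$ be a constituent of ${}^*\!R_L^M\psi$. Then $\psi'$ occurs in some $R_T^L(\lambda)$, where $(\bT,\lambda)$ corresponds in $\bM$ to the class of $t$. The group $Z(\bL)^F$ acts on $\psi'$ through $\lambda$.

\item If $t\in M^*$ and $C_{\bG^*}(t)\subset\bM^*$, then $\pm R_M^G$ is a bijection from $\cE(M,t)$ to $\cE(G,t)$. The sign depends only on $\bM$ and $\bG$.
\end{enumerate}

\subsection{Quantum circuits}\label{sec circuits}

We consider matrices whose rows and columns are indexed by sets of bit strings recognized by small circuits. We extend such matrices by zero to all strings.

\begin{dfn}
A matrix $B$ is \emph{efficient} if there is a bounded $\alpha\geq1$ with the following property. For every $\varepsilon$ there is a small quantum circuit whose block with all ancillas zero is within $\varepsilon$ of $B/\alpha$.
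\end{dfn}

We use the following facts.

\begin{enumerate}[(Q1)]
\item The Fourier matrix of an abelian group of order $q^{O(1)}$ is efficient \cite{Kit}. So is a diagonal unitary whose phases are computed by small circuits. So is the matrix of a partially defined injection, if the map, its inverse and their domains are computed by small classical or bounded-error quantum circuits.

\item Adjoints and products of boundedly many efficient matrices are efficient. The same holds for linear combinations of boundedly many efficient matrices \emph{with bounded coefficients} \cite{CW,GSLW}.

\item Suppose that $B$ is efficient and that its singular values on the span of its column labels are bounded away from zero. Then the isometry $B(B^*B)^{-1/2}$ on this span is implemented within $\varepsilon$ by a small circuit. This is the singular vector transformation of \cite{GSLW}, which uses $O(\log(1/\varepsilon))$ calls to a circuit for $B$ and to its inverse.
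\end{enumerate}

\subsection{Definable sets}\label{sec definable}

This subsection is used only for Theorem \ref{main}(iii). Consider formulas of bounded length in the language of rings, with parameters in $\Fq$.

\begin{enumerate}[(D1)]
\item Over $\overline{\mathbb{F}}_q$, quantifiers can be eliminated uniformly in the parameters and the characteristic \cite[Section 3.2]{Mar}. The dimension of the resulting constructible set is determined by boundedly many polynomial equations and inequations in the parameters. A set of dimension $e$ has $O(q^e)$ rational points, and a finite set has boundedly many points.

\item Over $\Fq$, each formula is uniformly equivalent to a Boolean combination of statements that a polynomial in one variable has a root \cite{Kie}. Its truth is thus decided by a small circuit, by taking greatest common divisors with $T^q-T$.
\end{enumerate}

The rational points of a finite set as in (D1) can be listed by a small circuit. Indeed, elimination gives a nonzero polynomial of bounded degree for each coordinate, and its roots are found by \cite{Ber}. After repeating that algorithm sufficiently often, one choice of random bits works for all inputs \cite{Adl}.

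\section{Groups of bounded rank}

\subsection{Families of semisimple classes}\label{sec families}

Fix representatives for the classes of $F$-stable maximal tori. For such a torus $\bT$, consider the kernels of the roots and the fixed-point subgroups $\bT^w$, for $w\in W$. For $s\in T$, let $\bD(s)$ be the intersection of those subgroups in this list which contain $s$. It is $F$-stable. By (T3), it determines $C_\bG(s)$, and
\begin{equation}\label{centre}
\bD(s)=Z(C_\bG(s)).
\end{equation}

As $\bT$ and $s$ vary, there are boundedly many triples $(\bT,\bD(s),s\bD(s)^\circ)$. We number them by an index $i$, choose an element $s_i$ giving the $i$-th triple, and put
\[
\bD_i=\bD(s_i),\qquad\bZ_i=\bD_i^\circ,\qquad\bH_i=C_\bG(s_i).
\]
We call $z\in Z_i$ \emph{regular} if $\bD(s_iz)=\bD_i$, or equivalently if $C_\bG(s_iz)=\bH_i$. Every semisimple class contains some $s_iz$ with $z$ regular. We call $(i,z)$ \emph{canonical} if it is the first such pair for its class in lexicographic order.

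\begin{prop}\label{families}
\begin{enumerate}[(i)]
\item The non-regular elements of $Z_i$ form a union of boundedly many cosets of subgroups, and have density $O(1/q)$.
\item A small classical circuit decides whether $(i,z)$ is canonical.
\item The Levi subgroup $C_\bG(\bZ_i)$ contains $\bH_i$ and has connected centre $\bZ_i$.
\item There is a bounded positive integer $N$ such that $s_i^N\in Z_i$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $z$ is not regular, then $\bD'=\bD(s_iz)$ is a proper subgroup of $\bD_i$, and there are boundedly many possibilities for it. It does not contain $s_i$, because $\bD(s_i)=\bD_i$. As it contains $s_iz$, it cannot contain $\bZ_i$. The elements $z'\in Z_i$ with $s_iz'\in\bD'$ are all non-regular, and they form a coset of $(\bD'\cap\bZ_i)^F$. The group $\bD'\cap\bZ_i$ has boundedly many components and dimension less than $\dim\bZ_i$. Now apply (T2).

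(ii) By (i), regularity is decided by boundedly many linear congruences. Suppose that $z$ and $z'$ are regular and that $x\in G$ conjugates $s_iz$ to $s_{i'}z'$. Then $x$ conjugates $\bH_i$ to $\bH_{i'}$, and so $\bD_i$ to $\bD_{i'}$ by (\ref{centre}). By (T4), at most $|W|$ maps $\bD_i\to\bD_{i'}$ arise in this way. Each gives an affine map $Z_i\to Z_{i'}$ that sends every regular parameter to a regular parameter for the same class. We hard-wire these maps. The circuit then lists all pairs representing the class of $s_iz$ and compares them.

(iii) The first claim follows from (\ref{centre}). The centre of $C_\bG(\bZ_i)$ lies in $\bT$ and centralizes $\bH_i$. It therefore lies between $\bZ_i$ and $\bD_i$.

(iv) The group $\bD_i$ has boundedly many components.
\end{proof}

\subsection{Labels for classes and characters}\label{sec labels}

Apply Section \ref{sec families} to $\bG^*$. This gives elements $t_j$ and tori $\bZ_j^*$. Put $\bM_j^*=C_{\bG^*}(\bZ_j^*)$, choose a dual $F$-stable Levi subgroup $\bM_j$ of $\bG$, and put $\bA_j=\bM_j/[\bM_j,\bM_j]$. By Proposition \ref{families}(iii) and (L3), we may identify $Z_j^*$ with $\widehat A_j$. For $\psi\in\cE(M_j,t_j)$ and regular $\theta\in\widehat A_j$, define
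\begin{equation}\label{def chi}
\chi_{j,\psi,\theta}=\pm R_{M_j}^G(\theta\psi).
\end{equation}
By (L3) and (L5), these are exactly the members of $\cE(G,t_j\theta)$ as $\psi$ varies. So the triples $(j,\psi,\theta)$ with $(j,\theta)$ canonical label $\Irr(G)$ bijectively. The number of pairs $(j,\psi)$ is bounded.

Next choose representatives $u$ for the unipotent classes of each $H_i$. The triples $(i,u,z)$ with $(i,z)$ canonical label the classes of $G$ bijectively, with representatives $s_izu$. For every regular $z$,
\begin{equation}\label{centralizer}
C_G(s_izu)=C_{H_i}(u).
\end{equation}

The number of pairs $(i,u)$ is also bounded, by the argument of \cite{Lus}. Namely, (L1) shows that the restriction of (\ref{def chi}) to unipotent elements is independent of $\theta$. These restrictions span the functions on the set of unipotent classes of $G$, so that set has bounded size. The same applies to $\bH_i^\circ$, which suffices by (T3).

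Both kinds of labels have $O(\log q)$ bits. They are recognized by small circuits, by Proposition \ref{families}(ii).

\subsection{The expansion of a block}

\begin{dfn}
Let $Z$ and $A$ be finite abelian groups. For a homomorphism $\phi:Z\to A$, an element $a\in A$ and a character $\omega\in\widehat Z$, the \emph{Fourier block} of the triple $(\phi,a,\omega)$ is the matrix
\[
K(z,\theta)=\frac{\omega(z)\,\theta(a\phi(z))}{(|A|\,|\ker\phi|)^{1/2}},\qquad z\in Z,\ \theta\in\widehat A.
\]
\end{dfn}

As an operator, $K$ is the composite of the three maps
\begin{equation}\label{three maps}
\ket{\theta}\mapsto|A|^{-1/2}\sum_{b\in A}\theta(b)\ket{b},\qquad
\ket{b}\mapsto|\ker\phi|^{-1/2}\sum_{a\phi(z)=b}\ket{z},\qquad
\ket{z}\mapsto\omega(z)\ket{z}.
\end{equation}
Hence it is a partial isometry of rank $|\phi(Z)|$.

The next theorem is proved in Section \ref{sec coefficients}.

\begin{thm}\label{expansion}
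Fix $(i,u)$ and $(j,\psi)$. There are boundedly many Fourier blocks $K_1,\dots,K_m$ for the groups $Z_i$ and $A_j$, and complex numbers $c_1,\dots,c_m$, such that
\begin{equation}\label{block formula}
\frac{\chi_{j,\psi,\theta}(s_izu)}{|C_G(s_izu)|^{1/2}}=\sum_{\nu=1}^mc_\nu K_\nu(z,\theta)
\end{equation}
for all regular $z$ and $\theta$. Moreover, $|c_\nu|\leq2|W|$ for all $\nu$.
\end{thm}

\subsection{The main result for the character transform}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
By Theorem \ref{expansion}, the matrix $U_G$ is a linear combination of boundedly many Fourier blocks, with bounded coefficients. Each block is restricted to the canonical labels and placed in position $((i,u),(j,\psi))$.

The Fourier transform of an abelian group $A$ takes $O(|A|\log2|A|)$ operations \cite{BCT}. By (\ref{three maps}), a Fourier block or its adjoint takes $O(|Z|+|A|\log2|A|)$ operations. For an $F$-stable maximal torus $\bT$, (T4) gives $k\geq|T|/|W|$. So $|Z_i|$ and $|A_j|$ are $O(k)$ by (T2). This proves (i).

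For (ii), we check that each Fourier block is efficient. The outer maps in (\ref{three maps}) are covered by (Q1). For the middle map, choose cyclic decompositions of $\ker\phi$ and $\phi(Z)$, and lift the generators of $\phi(Z)$ to $Z$. This gives a bijection
\[
\phi(Z)\times\ker\phi\longrightarrow Z,
\]
computed in both directions by solving linear congruences. The middle map is then obtained by testing whether $a^{-1}b\in\phi(Z)$, preparing the uniform superposition on $\ker\phi$, and applying this bijection.

The projections onto canonical labels are efficient by Proposition \ref{families}(ii). So $U_G$ is efficient by (Q2). It is unitary, so (Q3) gives a small circuit implementing $U_G$ itself.
\end{proof}

\subsection{From classes to group elements}

In this subsection $\bG\subset\GL_n$ is as in Theorem \ref{main}(iii).

\begin{lem}\label{find label}
A small bounded-error quantum circuit computes the label of the class of a given matrix $h\in G$.
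\end{lem}

\begin{proof}
For each $i$, let $E_i$ be the $\Fq$-algebra of matrices generated by $s_i$ and $Z_i$. It is diagonalizable over $\overline{\mathbb{F}}_q$, so it is a product of at most $n$ finite fields. At most $n!$ elements of $E_i\otimes\overline{\mathbb{F}}_q$ have the same characteristic polynomial as $h$. We list the rational ones as in Section \ref{sec definable}.

By taking discrete logarithms in $E_i^\times$ \cite{Sho}, we decide which of them have the form $s_iz$ with $z\in Z_i$, and we find the coordinates of $z$. We keep the canonical pairs $(i,z)$. This gives a bounded list of triples $(i,u,z)$ containing the label of $h$. Conjugacy of $s_izu$ and $h$ in $G$ is expressed by a formula of bounded length over $\Fq$, so (D2) selects the right triple.
\end{proof}

\begin{prop}\label{class states}
The isometry $J:\ket{C}\mapsto|C|^{-1/2}\sum_{h\in C}\ket{h}$ is implemented within $\varepsilon$ by a small circuit.
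\end{prop}

\begin{proof}
From the label of $C$ we compute a representative $g$. Let $\bC$ be its conjugacy class in $\bG$. This is an irreducible variety, of dimension $e$ say. Some $e$ matrix entries define a dominant map $\pi$ from $\bC$ to affine $e$-space. By (D1), we can compute $e$ and the first such set of entries.

The finite fibres of $\pi$ have at most $\beta$ points, for a bounded $\beta$ independent of $C$. Let $C'\subset C$ consist of the elements in finite fibres. The union of the infinite fibres has dimension less than $e$, so $|C\setminus C'|=O(q^{e-1})$. We also have $|G|\geq(q-1)^{\dim\bG}$, and $|C_G(g)|=O(q^{\dim\bG-e})$ by (D1). Thus $|C|/q^e$ is bounded away from zero, and $|C'|\geq|C|/2$.

Starting from $\ket{C}$, prepare the uniform superposition of all $(b,l)\in\Fq^e\times\{1,\dots,\beta\}$. Map $(C,b,l)$ to the $l$-th element of $C'\cap\pi^{-1}(b)$ in lexicographic order, when that element exists. This is a partially defined injection. It is computed by listing the rational points of the fibre and testing membership in $C$ by (D2). Its inverse is computed in the same way, after finding $C$ by Lemma \ref{find label}. Hence
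\[
J_0:\ \ket{C}\longmapsto(\beta q^e)^{-1/2}\sum_{h\in C'}\ket{h}
\]
is efficient.

The orthogonal projection $\Pi$ from $\ell^2(G)$ onto the class functions is also efficient. Indeed, by \cite{AR} there is a symmetric multiset of $O(\log|G|)$ elements whose average has norm at most $1/2$ in every nontrivial irreducible representation. In the conjugation representation, the $l$-th power of this average is within $2^{-l}$ of $\Pi$. That power is the zero-ancilla block of a circuit that prepares $l$ uniform superpositions over the multiset, conjugates accordingly, and undoes the preparation.

Finally,
\[
\Pi J_0\ket{C}=\alpha_C\,J\ket{C},\qquad
\alpha_C=\frac{|C'|}{(\beta q^e|C|)^{1/2}}\geq\frac12\Big(\frac{|C|}{\beta q^e}\Big)^{1/2}.
\]
The $\alpha_C$ are the singular values of $\Pi J_0$, and they are bounded away from zero. The isometry given by (Q3) is $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
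Since $|C|\,|C_G(g_C)|=|G|$, the required isometry is $JU_G$.
\end{proof}

\begin{cor}
Let $G$ be as in Theorem \ref{main}(iii), let $C$ be a conjugacy class, and let $\Delta$ be the adjacency operator of the Cayley graph for $C\cup C^{-1}$. For real $\tau$, the state $e^{-i\tau\Delta}\ket{1}$ is prepared within $\varepsilon$ by a circuit of size polynomial in $\log q$, $\log(2+|\tau|)$ and $\log(1/\varepsilon)$.
\end{cor}

\begin{proof}
The state $\ket{1}$ is a class function, and each character is an eigenvector of $\Delta$. Its eigenvalue is $\chi(1)^{-1}\sum_{g\in C\cup C^{-1}}\chi(g)$. By (\ref{block formula}), this is computed from the label of $\chi$ with cost polynomial in $\log q$ and the number of bits required. Run the circuit for $JU_G$ backwards, apply the resulting phases, and run it forwards.
\end{proof}

\begin{rmk}
Apart from finitely many groups, a finite simple group of Lie type of bounded rank is a quotient of some $G$ by a central subgroup of bounded order. Inflation of class functions carries parts (i) and (iii) of Theorem \ref{main} over to this quotient, under the same hypotheses on $F$.
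\end{rmk}

\section{The coefficients}\label{sec coefficients}

We now prove Theorem \ref{expansion}. We fix $(i,u)$ and $(j,\psi)$, and drop the indices from $\bD_i$, $\bZ_i$, $\bH_i$, $\bM_j$ and $\bA_j$.

\subsection{Expanding the character formula}

Call $x\in G$ \emph{admissible} if $\bD\subset{}^x\bM$.

\begin{lem}\label{admissible}
Let $z$ be regular. Then $s_iz\in{}^x\bM$ if and only if $x$ is admissible. In that case $\bD$ lies in a maximal torus of ${}^x\bM$.
\end{lem}

\begin{proof}
Suppose that $s_iz\in{}^x\bM$, and choose a maximal torus $\bS$ of ${}^x\bM$ containing it. Then $\bS\subset\bH$, so $\bD=Z(\bH)$ centralizes $\bS$. As $\bS$ is a maximal torus of $\bG$, we get $\bD\subset\bS$. The converse holds because $s_iz\in\bD$.
\end{proof}

For admissible $x$, put
\[
\phi_x(z)=\ab(x^{-1}zx),\qquad a_x=\ab(x^{-1}s_ix).
\]
Then $\phi_x:\bZ\to\bA$ is a homomorphism of tori commuting with $F$. Unipotent elements lie in the kernel of $\ab$. So (L1) and Lemma \ref{admissible} give, for all regular $z$ and $\theta$,
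\begin{equation}\label{first expansion}
\chi_{j,\psi,\theta}(s_izu)=\pm\sum_{x\text{ admissible}}\theta(a_x\phi_x(z))\sum_v\gamma(x,u,v)\,\psi(x^{-1}s_izvx).
\end{equation}
Neither the ranges of summation nor the numbers $\gamma(x,u,v)$ depend on $z$ or $\theta$.

By Proposition \ref{families}(iv), applied to $\bG^*$, we have $\eta=t_j^N\in\widehat A$ for a bounded $N$.

\begin{lem}\label{central characters}
For fixed $x$ and $v$, the function $z\mapsto\psi(x^{-1}s_izvx)$ on regular $z$ is a linear combination of characters $\omega\in\widehat Z$ satisfying $\omega^N=\eta\circ\phi_x$.
\end{lem}

\begin{proof}
The $F$-stable Levi subgroup $\bL=C_\bM(x^{-1}\bZ x)$ of $\bM$ contains $\bM\cap x^{-1}\bH x$, which is the centralizer in $\bM$ of $x^{-1}s_izx$. Write ${}^*\!R_L^M\psi=\sum m_{\psi'}\psi'$, and let $\omega_{\psi'}$ be the central character of $\psi'$. The element $x^{-1}zx$ is central in $\bL$, so (L2) gives
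\[
\psi(x^{-1}s_izvx)=\sum_{\psi'}m_{\psi'}\,\psi'(x^{-1}s_ivx)\,\omega_{\psi'}(x^{-1}zx).
\]
If $m_{\psi'}\neq0$, then by (L4) the character $\omega_{\psi'}$ is the restriction of a torus character $\lambda$ dual to a conjugate of $t_j$ in $M^*$. So $\lambda^N$ is dual to the central element $\eta$. By (L3), it is the restriction of $\eta\circ\ab$.
\end{proof}

\subsection{Counting the terms}

\begin{lem}\label{few maps}
There are at most $|W|$ distinct pairs $(\phi_x,a_x)$. If $\phi_x\neq\phi_y$, then the subgroup of $Z$ on which they agree has density $O(1/q)$.
\end{lem}

\begin{proof}
Let $\bT$ be the maximal torus used to define $\bD$. Choose a maximal torus $\bT'$ of $\bM$ and an element $g\in\bG$ with $g^{-1}\bT g=\bT'$. By Lemma \ref{admissible}, the group $x^{-1}\bD x$ is conjugate under $\bM$ to a subgroup of $\bT'$. Conjugation under $\bM$ does not affect $\ab$. So by (T4) there is $w\in W$ with
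\[
\ab(x^{-1}hx)=\ab\big(w(g^{-1}hg)\big)\qquad\text{for all }h\in\bD.
\]
This proves the first claim.

It also shows that $\ker(\phi_x\phi_y^{-1})$ is cut out by a sublattice from a finite list depending only on the root datum. This kernel thus has boundedly many components. It is $F$-stable, and it has dimension less than $\dim\bZ$ when $\phi_x\neq\phi_y$. The second claim follows from (T2).
\end{proof}

Since $Z$ is generated by $r$ elements, each equation $\omega^N=\eta\circ\phi_x$ has at most $N^r$ solutions. Insert Lemma \ref{central characters} into (\ref{first expansion}), and divide by $|C_G(s_izu)|^{1/2}$, which is constant by (\ref{centralizer}). Then collect terms with the same triple $(\phi,a,\omega)$, where $\phi$ is now viewed as a map of finite groups. We obtain (\ref{block formula}), with
\[
m\leq|W|N^r
\]
and with pairwise distinct triples. It remains to bound the $c_\nu$.

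\subsection{Absence of cancellation}

Fourier blocks for the same pair of groups can have very different ranks. Near-orthogonality in the Hilbert--Schmidt norm is therefore not enough to control the coefficient of a block of small rank. The next lemma measures every error against the rank of the block being tested.

\begin{lem}\label{no cancellation}
Let $K_1,\dots,K_m$ be the Fourier blocks of distinct triples $(\phi_\nu,a_\nu,\omega_\nu)$ for finite abelian groups $Z$ and $A$. Let $0<\delta\leq(6m)^{-2}$, and assume the following.
\begin{enumerate}[(i)]
\item If $\phi_\mu\neq\phi_\nu$, then they agree on at most $\delta|Z|$ elements.
\item The operators $P$ and $Q$ are coordinate projections onto subsets of $Z$ and $\widehat A$ respectively, each of density at least $1-\delta$.
\end{enumerate}
Then every linear combination $K=\sum_\nu c_\nu K_\nu$ satisfies
\[
\max_\nu|c_\nu|\leq2\,\|PKQ\|.
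\]
\end{lem}

\begin{proof}
Put $k_\nu=|\ker\phi_\nu|$ and $n_\nu=|Z|/k_\nu$. As $K_\nu$ is a partial isometry of rank $n_\nu$, we have
\[
\|K_\nu\|=1,\qquad\|K_\nu\|_1=\|K_\nu\|_2^2=n_\nu.
\]
Choose $\mu$ with $|c_\mu|$ maximal. Summing over $\theta$ gives
\[
\tr(K_\mu^*K_\nu)=(k_\mu k_\nu)^{-1/2}\sum_{a_\mu\phi_\mu(z)=a_\nu\phi_\nu(z)}\overline{\omega_\mu(z)}\,\omega_\nu(z).
\]
This equals $n_\mu$ when $\nu=\mu$. It vanishes when $\nu\neq\mu$ and $\phi_\nu=\phi_\mu$: either the sum is empty, or it is the sum of a nontrivial character over $Z$.

Suppose that $\phi_\nu\neq\phi_\mu$, and let $E$ be the subgroup on which they agree. The sum is empty or runs over a coset of $E$. By (i), we have $|E|\leq\delta n_\mu k_\mu$. The restriction of $\phi_\mu$ to $E$ has image of order at most $n_\mu$, and its kernel lies in $\ker\phi_\nu$. So also $|E|\leq n_\mu k_\nu$. Multiplying these two bounds gives
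\[
|\tr(K_\mu^*K_\nu)|\leq\frac{|E|}{(k_\mu k_\nu)^{1/2}}\leq\delta^{1/2}n_\mu.
\]
Consequently
\begin{equation}\label{main term}
|\tr(K_\mu^*K)|\geq(1-m\delta^{1/2})\,|c_\mu|\,n_\mu.
\end{equation}

Now put $B=K_\mu-PK_\mu Q$. All entries of $K_\mu$ have the same absolute value, and by (ii) the matrix $B$ retains a proportion at most $2\delta$ of them. Thus $\|B\|_2^2\leq2\delta n_\mu$. The rank of $B$ is at most $2n_\mu$, so Cauchy--Schwarz gives $\|B\|_1\leq2\delta^{1/2}n_\mu$. Since $\|K\|\leq m|c_\mu|$, we obtain
\begin{equation}\label{error term}
|\tr(B^*K)|\leq2m\delta^{1/2}|c_\mu|\,n_\mu.
\end{equation}

Finally, $\tr(K_\mu^*PKQ)=\tr(K_\mu^*K)-\tr(B^*K)$. By (\ref{main term}) and (\ref{error term}),
\[
n_\mu\|PKQ\|\geq|\tr(K_\mu^*PKQ)|\geq(1-3m\delta^{1/2})\,|c_\mu|\,n_\mu\geq\tfrac12|c_\mu|\,n_\mu.\qedhere
\]
\end{proof}

\subsection{The bound from unitarity}

Let $K$ be the right side of (\ref{block formula}), and let $P$ and $Q$ project onto the regular elements of $Z$ and $\widehat A$. By Proposition \ref{families}(i) and Lemma \ref{few maps}, the two assumptions of Lemma \ref{no cancellation} hold with $\delta=O(1/q)$. As $m$ is bounded, we have $\delta\leq(6m)^{-2}$ once $q$ exceeds a bounded constant.

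By (\ref{block formula}), the matrix $PKQ$ is obtained from $U_G$ by selecting rows and columns, with repetitions, and adding zeros. By (T4), at most $|W|$ values of $z$ give the same class. Likewise at most $|W|$ values of $\theta$ give the same Lusztig series, so at most $|W|$ give the same character. The two selection operators therefore have norm at most $|W|^{1/2}$. Since $U_G$ is unitary,
\[
\|PKQ\|\leq|W|.
\]
Lemma \ref{no cancellation} now gives $|c_\nu|\leq2|W|$ for all $\nu$. This completes the proof of Theorem \ref{expansion}.\qed

\end{document}
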